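\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LO}{\mathrm{LO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Maximal data hiding against local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well two states of a bipartite quantum system can be distinguished by local measurements without communication. We show that the data hiding ratio for these measurements lies between $d$ and $d+10$, where $d$ is the smaller of the two local dimensions. The best earlier upper bound was about $1.36\,d$ for large $d$. Thus the asymptotically optimal constant in the inequality of Corr\^ea, Lami, and Palazuelos is $1$, and in the worst case classical communication improves the ratio by at most an additive constant.
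\end{abstract}

\maketitle

\section{Introduction}

Two states of a bipartite quantum system can be orthogonal, and yet look almost the same to two parties who each measure their own part. This phenomenon is called data hiding, and was discovered by Terhal, DiVincenzo, and Leung \cite{TDL}. Matthews, Wehner, and Winter \cite{MWW} expressed it in terms of norms. A measurement is a finite family of positive semidefinite matrices with sum $I$, and for a Hermitian matrix $h$ on $\C^d\otimes\C^n$ we let
\[
\|h\|_{\LO}=\sup\sum_{a,b}\bigl|\tr h(M_a\otimes N_b)\bigr|,
\]
where $(M_a)$ and $(N_b)$ range over the measurements on $\C^d$ and $\C^n$. If states $\rho$ and $\rho'$ occur with probabilities $p$ and $1-p$, and $h=p\rho-(1-p)\rho'$, then the smallest error probability of local measurements is $\frac12(1-\|h\|_{\LO})$. For unrestricted measurements it is $\frac12(1-\|h\|_1)$, where $\|h\|_1$ is the trace norm. The \emph{data hiding ratio} against local measurements is
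\[
R_{\LO}(d,n)=\max_{h\neq0}\frac{\|h\|_1}{\|h\|_{\LO}}.
\]
It is symmetric in $d$ and $n$, and we assume throughout that $d\leq n$. Ratios for larger classes of measurements, such as local operations with classical communication (LOCC) or separable measurements, are defined in the same way, and are at most $R_{\LO}$.

For LOCC the ratio is known. Lami, Palazuelos, and Winter \cite{LPW} placed it between $d$ and $2d-1$, and Li \cite{Li} recently showed that it equals $d$. Without communication the problem has been harder. The bound $R_{\LO}\leq\sqrt{153\,dn}$ was obtained in \cite{MWW} by a fourth moment argument, and the bound $4d^{3/2}$ in \cite{ALPSW}. Corr\^ea, Lami, and Palazuelos \cite{CLP} found the right order of growth by proving that $R_{\LO}\leq2\sqrt2\,d$, and left open where between $1$ and $2\sqrt2$ the optimal constant lies. Their proof uses only products of two-outcome observables. Li and Shi \cite{LS} showed that the best constant for product observables is $\sqrt2$, and obtained
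\begin{equation}\label{eq:LS}
R_{\LO}(d,n)\leq\sqrt2\,d .
\end{equation}
For large $d$, Li \cite{Li} improved this to $(\pi\sqrt3/4+o(1))d$, where $\pi\sqrt3/4\approx1.36$.

In this paper, we show that the asymptotically optimal constant is $1$. More precisely, we determine $R_{\LO}(d,n)$ up to an additive error of $10$, for all $d$ and $n$.

In Section \ref{sec:main} we state the bound and construct local measurements that achieve it. One party measures in a random orthonormal basis. The measurement of the other party is built from the solution of a convex optimization problem, and we analyze it by means of the Karush-Kuhn-Tucker conditions. This measurement has to be normalized, and the proof comes down to showing that little is lost in doing so. We compute the necessary fourth moments in Section \ref{sec:mom}, and use them in Section \ref{sec:norm} to bound the loss.

\section{The data hiding ratio}\label{sec:main}

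We write $A=\C^d$ and $B=\C^n$, and $\tr_A$ for the partial trace over $A$. The operator norm is denoted by $\|\cdot\|$, and the positive semidefinite order by $\preceq$. For a matrix $Z$ on $A\otimes B$ and a vector $\psi\in A$, we let $Z_\psi=(\psi^*\otimes I)Z(\psi\otimes I)$, which is a matrix on $B$.

\begin{theorem}\label{thm:main}
Let $1\leq d\leq n$. Then
\[
d\leq R_{\LO}(d,n)\leq d+10 .
\]
\end{theorem}

\begin{proof}
The lower bound is known \cite{LPW}, and we recall the example. Let $F$ be the flip $x\otimes y\mapsto y\otimes x$ on $\C^d\otimes\C^d$, extended by zero to $A\otimes B$. Then $\|F\|_1=d^2$. Because $\tr F(M\otimes N)\geq0$ for all $M,N\succeq0$, we have $\|F\|_{\LO}=\tr F=d$.

For $d\leq24$ the upper bound follows from \eqref{eq:LS}. From now on we let $d\geq25$, and we fix a Hermitian matrix $h$ on $A\otimes B$.

First, we replace the maximization that defines $\|h\|_1$ by a relaxed one. Call a Hermitian matrix $Z$ on $A\otimes B$ \emph{admissible} if
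\[
\tr_AZ=0,\qquad \tr_AZ^2\preceq(d+1)I,\qquad -9I\preceq Z\preceq 9I .
\]
Let $Z$ maximize $\tr hZ$ among the admissible matrices, and put $V=\tr_AZ^2$. The map $Z\mapsto\tr_AZ^2$ is convex with respect to $\preceq$, and the zero matrix satisfies the inequality constraints strictly. The Karush-Kuhn-Tucker conditions \cite[Sec.~5.9]{BV} therefore hold at $Z$. They provide multipliers $D\succeq0$ on $B$ and $H_+,H_-\succeq0$ on $A\otimes B$ such that, with $H=H_+-H_-$,
\begin{equation}\label{eq:kkt}
\tr hX=\tr(I\otimes D)(ZX+XZ)+\tr HX
\end{equation}
for all Hermitian $X$ with $\tr_AX=0$. With $\beta=\tr H_++\tr H_-$, we have $\|H\|_1\leq\beta$, and complementary slackness gives
\begin{equation}\label{eq:slack}
DV=(d+1)D,\qquad \tr HZ=9\beta .
\end{equation}

Next, we bound $\|h\|_1$ from above in terms of the multipliers. Choose a Hermitian unitary $S$ with $\tr hS=\|h\|_1$, and write $S=I\otimes\tau+X$ with $\tau=\frac1d\tr_AS$. Then $\|\tau\|\leq1$, so measuring $B$ in an eigenbasis of $\tau$ shows that $\tr h(I\otimes\tau)\leq\|h\|_{\LO}$. Moreover, $\tr_AX=0$, $\|X\|\leq2$, and $\tr_AX^2=d(I-\tau^2)\preceq dI$. By \eqref{eq:kkt} and Cauchy-Schwarz,
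\begin{equation}\label{eq:upper}
\|h\|_1\leq\|h\|_{\LO}+2\sqrt{d(d+1)}\,\tr D+2\beta .
\end{equation}

We now construct the measurements. Let $U=(e_1,\dots,e_d)$ be an orthonormal basis of $A$, and define
\begin{equation}\label{eq:def}
Z_i=Z_{e_i},\qquad Y=\sum_{i=1}^dZ_i^2,\qquad T=Y-\frac{V}{d+1},\qquad G=4(4I+T)^{-1}.
\end{equation}
Since $Y\succeq0$ and $V\preceq(d+1)I$, we have $0\preceq Y\preceq I+T$. In particular $T\succeq-I$, and $G$ is well defined. For $\varepsilon\in\{\pm1\}^d$, let
\[
N_\varepsilon=2^{-d-1}\,G\Bigl(I+\sum_{i=1}^d\varepsilon_iZ_i\Bigr)^2G .
\]
These matrices are positive semidefinite, and
\[
\sum_\varepsilon N_\varepsilon=\tfrac12G(I+Y)G\preceq8(2I+T)(4I+T)^{-2}\preceq I,
\]
because $(4+t)^2-8(2+t)=t^2$. After adding one more outcome, they form a measurement on $B$. Also $\sum_\varepsilon\varepsilon_iN_\varepsilon=GZ_iG$. On $A$ we use the measurement $(e_ie_i^*)$. For $W_U=\sum_ie_ie_i^*\otimes GZ_iG$ we then find that
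\[
\tr hW_U=\sum_{i,\varepsilon}\varepsilon_i\tr h(e_ie_i^*\otimes N_\varepsilon)\leq\|h\|_{\LO}.
\]
Note that $\tr_AW_U=G(\tr_AZ)G=0$.

Finally, let $U$ be Haar distributed, and put $W=\E W_U$. We may take $X=W$ in \eqref{eq:kkt}, which gives
\[
\|h\|_{\LO}\geq\tr hW=2\re\E\sum_{i=1}^d\tr(DZ_iGZ_iG)+\tr HW .
\]
In Section \ref{sec:norm} (Lemmas \ref{lem:D} and \ref{lem:H}) we will show that
\[
\re\E\sum_{i=1}^d\tr(DZ_iGZ_iG)\geq\frac{d-46/9}{d+1}\tr D
\quad\text{and}\quad
\|(d+1)W-Z\|\leq7 .
\]
By \eqref{eq:slack}, the second estimate implies that $(d+1)\tr HW\geq9\beta-7\beta$. Hence
\begin{equation}\label{eq:lower}
(d+1)\|h\|_{\LO}\geq2\left(d-\tfrac{46}9\right)\tr D+2\beta .
\end{equation}
Since $\sqrt{d(d+1)}\leq d+\frac12$, it follows from \eqref{eq:upper} and \eqref{eq:lower} that
\[
\|h\|_1\leq\left(1+\frac{(d+\frac12)(d+1)}{d-\frac{46}9}\right)\|h\|_{\LO}.
\]
The fraction is at most $d+9$ when $43d\geq837$, and this holds because $d\geq25$.
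\end{proof}

The example $F$ gives the same lower bound for separable measurements. We therefore obtain the following.

\begin{corollary}
Every class of measurements that contains the local measurements and is contained in the separable ones has data hiding ratio between $d$ and $d+10$. In particular, this holds for one-way communication in either direction. Any two orthogonal states can be distinguished by local measurements, without communication, with error probability at most $\frac12\bigl(1-\frac1{d+10}\bigr)$.
\end{corollary}

We remark that if $T$ were zero, then the matrices $N_\varepsilon$ would simply measure the observables $Z_i$ jointly. That observables with $\sum_iZ_i^2\preceq I$ can be measured jointly is closely related to results on matrix convex sets by Passer, Shalit, and Solel \cite{PSS} and Bluhm and Nechita \cite{BN}. Our difficulty is that this condition holds only on average. Controlling a truncation by operator-valued fourth moments is an idea that Haagerup and Musat \cite{HM} used for noncommutative Khintchine inequalities. There the truncation costs a constant factor. Here the sum $Y$ turns out to be concentrated, and the relative cost is $O(1/d)$.

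\section{Moments in a random basis}\label{sec:mom}

In this section and the next, $d\geq2$, the matrix $Z$ is admissible, and $U$ is a Haar distributed basis. We use the notation \eqref{eq:def}, and put
\[
v=d+1,\qquad Z^U=\sum_{i=1}^de_ie_i^*\otimes Z_i,\qquad \Phi(X)=\sum_{i=1}^dZ_iXZ_i .
\]
The map $\Phi$ acts on matrices on $B$, depends on $U$, and preserves the order $\preceq$.

We write $Z_{ab}$ for the blocks of $Z$ with respect to a fixed orthonormal basis of $A$. Thus $Z_{ab}^*=Z_{ba}$, $\sum_aZ_{aa}=0$, and $\sum_{a,b}Z_{ab}Z_{ba}=V\preceq vI$. We will need the two Hermitian matrices $P=Z^2$ and $Q$ on $A\otimes B$ with blocks
\[
P_{ab}=\sum_cZ_{ac}Z_{cb},\qquad Q_{ab}=\sum_cZ_{cb}Z_{ac}.
\]
Neither depends on the choice of the basis.

We use two standard facts. The first is the Cauchy-Schwarz inequality
\begin{equation}\label{eq:cs}
\Bigl\|\sum_jx_jy_j\Bigr\|^2\leq\Bigl\|\sum_jx_jx_j^*\Bigr\|\,\Bigl\|\sum_jy_j^*y_j\Bigr\|
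\end{equation}
for matrices $x_j,y_j$, which also holds with expectations in place of sums. The second concerns a uniformly distributed unit vector $\psi\in\C^d$. With $(d)_k=d(d+1)\cdots(d+k-1)$, we have
\begin{equation}\label{eq:sphere}
\E\prod_{j=1}^k\overline{\psi_{a_j}}\,\psi_{b_j}=\frac1{(d)_k}\sum_{\sigma}\prod_{j=1}^k\delta_{b_j,a_{\sigma(j)}},
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$ (see \cite{Harrow}). Every $e_i$ has the distribution of $\psi$.

\begin{lemma}\label{lem:low}
We have $\|Q\|\leq v$, $\E T=0$, $\E Z^U=Z/v$, and
\[
\E(Z^U)^2\preceq\frac{2d+83}{(d+1)(d+2)}\,I .
\]
\end{lemma}

\begin{proof}
In terms of the matrix units $E_{ab}$ on $A$,
\[
Q=\sum_{a,b,c}(E_{a1}\otimes Z_{cb})(E_{1b}\otimes Z_{ac}).
\]
For this factorization, both sums on the right of \eqref{eq:cs} equal $I\otimes V$. So $\|Q\|\leq v$.

Now apply \eqref{eq:sphere} with $k=2$ and $k=3$. All terms that contain a factor $\sum_aZ_{aa}$ vanish, and what remains is
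\[
\E Z_\psi^2=\frac{V}{(d)_2},\qquad
\E\,\psi\psi^*\otimes Z_\psi=\frac{Z}{(d)_2},\qquad
\E\,\psi\psi^*\otimes Z_\psi^2=\frac{I\otimes V+P+Q}{(d)_3}.
\]
Multiplying by $d$ gives $\E Y$, $\E Z^U$, and $\E(Z^U)^2$, respectively. The claims follow, because $\|I\otimes V+P+Q\|\leq2v+81$.
\end{proof}

The next step is to show that $T$ is small. The sum $Y$ has $d$ terms, but these are dependent, and a single term need not be small. The dependence helps us. Because the vectors $e_i$ are orthogonal, the potentially largest contributions to the variance cancel.

\begin{lemma}\label{lem:four}
We have $\E T^2\preceq\dfrac4vI$ and $\E\Phi(T)\preceq\dfrac{20}vI$.
\end{lemma}

\begin{proof}
We first compute the conditional expectation $\Delta_\psi=\E[T\mid e_1=\psi]$. Let $Z'$ be the compression of $Z$ to $\psi^\perp\otimes B$. Writing $Z$ in a basis that starts with $\psi$, we see that its partial traces over $\psi^\perp$ are
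\[
\tr_{\psi^\perp}Z'=-Z_\psi,\qquad \tr_{\psi^\perp}Z'^2=V-P_\psi-Q_\psi+Z_\psi^2 .
\]
Given $e_1=\psi$, each of $e_2,\dots,e_d$ is a uniform unit vector in $\psi^\perp$. So \eqref{eq:sphere}, in dimension $d-1$, gives
\[
\E\Bigl[\sum_{i\geq2}Z_i^2\Bigm|e_1=\psi\Bigr]=\frac1d\bigl(V-P_\psi-Q_\psi+2Z_\psi^2\bigr).
\]
Adding $Z_\psi^2-V/v$, we obtain
\begin{equation}\label{eq:delta}
d\,\Delta_\psi=(d+2)Z_\psi^2-P_\psi-Q_\psi+\frac Vv .
\end{equation}
Because $\E T=0$, we have $\E T^2=\E YT$. Since the $e_i$ are exchangeable, it follows that
\begin{equation}\label{eq:two}
\E T^2=d\,\E Z_\psi^2\Delta_\psi,\qquad \E\Phi(T)=d\,\E Z_\psi\Delta_\psi Z_\psi .
\end{equation}

For a permutation $\sigma$ of $\{1,2,3,4\}$, let
\[
S_\sigma=\sum_{a_1,\dots,a_4}Z_{a_1a_{\sigma(1)}}Z_{a_2a_{\sigma(2)}}Z_{a_3a_{\sigma(3)}}Z_{a_4a_{\sigma(4)}} .
\]
If $\sigma$ has a fixed point, then $S_\sigma=0$, so only the nine derangements matter. Five of them give
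\begin{gather*}
S_{(12)(34)}=V^2,\qquad S_{(1234)}=\tr_AP^2,\qquad S_{(1432)}=\tr_AQ^2,\\
S_{(1243)}=\tr_APQ,\qquad S_{(1342)}=\tr_AQP .
\end{gather*}
The other four, $(13)(24)$, $(14)(23)$, $(1324)$, and $(1423)$, map $\{1,2\}$ onto $\{3,4\}$. For these, every index occurs once in the first two factors and once in the last two. Since
\[
\sum_{a,b,c,e}(Z_{ab}Z_{ce})(Z_{ab}Z_{ce})^*=\sum_{a,b}Z_{ab}VZ_{ba}\preceq v^2I,
\]
and likewise with the adjoint on the left, \eqref{eq:cs} shows that $\|S_\sigma\|\leq v^2$ for these four. Furthermore, $\tr_AP^2\preceq81V\preceq81vI$, and $\tr_AQ^2\preceq dv^2I$ by Lemma \ref{lem:low}. Applying \eqref{eq:cs} to $\sum_{a,b}P_{ab}Q_{ba}$ gives
\begin{equation}\label{eq:PQ}
\|\tr_APQ\|=\|\tr_AQP\|\leq9v^2 .
\end{equation}

We now substitute \eqref{eq:delta} in \eqref{eq:two} and apply \eqref{eq:sphere}. Each term is a product of four blocks of $Z$, of which $\Delta_\psi$ supplies those in positions $s$ and $s+1$. Here $s=3$ for $\E T^2$, and $s=2$ for $\E\Phi(T)$. The term $Z_\psi^2$ produces all $S_\sigma$, with weight $1/(d)_4$. The term $P_\psi$ produces those with $\sigma(s)=s+1$, and the term $Q_\psi$ those with $\sigma(s+1)=s$, each with weight $1/(d)_3$. The term $V$ produces those that satisfy both conditions, with weight $1/(d)_2$. So each expression in \eqref{eq:two} equals $\sum_\sigma c_{m(\sigma)}S_\sigma$, where $m(\sigma)$ is the number of these two conditions that $\sigma$ satisfies, and
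\begin{align*}
c_0&=\frac{d+2}{(d)_4}=\frac1{d(d+1)(d+3)},\\
c_1&=c_0-\frac1{(d)_3}=-\frac{c_0}{d+2},\\
c_2&=c_0-\frac2{(d)_3}+\frac1{v\,(d)_2}=\frac{2c_0}{(d+1)(d+2)} .
\end{align*}

Let $s=3$. Then $m=2$ for $(12)(34)$, and $m=0$ for the four permutations that map $\{1,2\}$ onto $\{3,4\}$. The terms with $m=1$ add up to $c_1\tr_A(P+Q)^2$, which is negative semidefinite. Therefore
\[
\E T^2\preceq(4c_0+c_2)v^2I=\frac{d+1}{d(d+3)}\Bigl(4+\frac2{(d+1)(d+2)}\Bigr)I\preceq\frac4vI,
\]
where the last step follows from $4(d+1)^2+2\leq4d(d+3)$.

Let $s=2$. Then $m=2$ for $(14)(23)$, and $m=0$ for $(12)(34)$, $(13)(24)$, $(1243)$, and $(1342)$. Among the terms with $m=1$, those of $(1234)$ and $(1432)$ are negative semidefinite, and those of $(1324)$ and $(1423)$ each have norm at most $|c_1|v^2$. With \eqref{eq:PQ} we find that
\[
\E\Phi(T)\preceq(20c_0+2|c_1|+c_2)v^2I=\frac{20(d+1)+2}{d(d+3)}\,I\preceq\frac{20}vI,
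\]
where the last step is equivalent to $18d\geq22$.
\end{proof}

\section{The cost of the normalization}\label{sec:norm}

It remains to prove the two estimates that were used in the proof of Theorem \ref{thm:main}. Write $G=I+\Gamma$, so that $\Gamma=-T(4I+T)^{-1}$. For $t\geq-1$ and $\gamma=-t/(4+t)$, we have
\begin{gather}
\gamma=-\frac t4+\frac{t^2}{4(4+t)}\geq-\frac t4+\frac34\gamma^2,\label{eq:s1}\\
(1+t)(1+\gamma)=1+\frac{3t}4-\frac{3t^2}{4(4+t)}\geq1+\frac{3t}4-\frac{t^2}4,\label{eq:s2}\\
\gamma^2\leq\frac{t^2}9,\qquad(1+t)\gamma^2\leq\frac{t^2}{12}.\label{eq:s3}
\end{gather}
The last inequality follows from $(4+t)^2-12(1+t)=(t-2)^2$, and the others from $4+t\geq3$. Since $T\succeq-I$, all of them hold with $T$ and $\Gamma$ in place of $t$ and $\gamma$.

We start with the part of $h$ that belongs to the multiplier $D$. The quadratic term in \eqref{eq:s1} has the right sign to absorb a sixth moment that would otherwise appear.

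\begin{lemma}\label{lem:D}
If $D\succeq0$ and $DV=vD$, then
\[
\re\E\sum_{i=1}^d\tr(DZ_iGZ_iG)\geq\frac{d-46/9}{d+1}\tr D .
\]
\end{lemma}

\begin{proof}
We have
\[
\sum_{i=1}^dZ_iGZ_iG=\Phi(G)G=YG+\Phi(\Gamma)+\Phi(\Gamma)\Gamma,
\]
and we consider the three terms in turn. The assumption on $D$ implies that $DY=D(I+T)$. So, by \eqref{eq:s2},
\[
\tr DYG\geq\tr D\left(I+\tfrac34T-\tfrac14T^2\right).
\]
Because $\Phi$ preserves order, \eqref{eq:s1} gives
\[
\tr D\Phi(\Gamma)\geq-\tfrac14\tr D\Phi(T)+\tfrac34\tr D\Phi(\Gamma^2).
\]
For the third term, $\tr(DZ_i\Gamma Z_i\Gamma)$ is the Hilbert-Schmidt inner product of $\Gamma Z_iD^{1/2}$ and $Z_i\Gamma D^{1/2}$. We use Cauchy-Schwarz and $xy\leq\frac34x^2+\frac13y^2$, and sum over $i$. Since $Y\preceq I+T$, this yields, by \eqref{eq:s3},
\begin{align*}
|\tr D\Phi(\Gamma)\Gamma|&\leq\tfrac34\tr D\Phi(\Gamma^2)+\tfrac13\tr D\Gamma Y\Gamma\\
&\leq\tfrac34\tr D\Phi(\Gamma^2)+\tfrac1{36}\tr DT^2 .
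\end{align*}
When we combine the three estimates, the terms with $\Phi(\Gamma^2)$ cancel, and
\[
\re\tr D\Phi(G)G\geq\tr D\left(I+\tfrac34T-\tfrac5{18}T^2-\tfrac14\Phi(T)\right).
\]
By Lemmas \ref{lem:low} and \ref{lem:four}, the expectation of the right-hand side is at least
\[
\Bigl(1-\frac{10}{9v}-\frac5v\Bigr)\tr D=\frac{d-46/9}{d+1}\tr D .\qedhere
\]
\end{proof}

For the multiplier $H$ a much rougher estimate is enough. Indeed, the constraint $\|Z\|\leq9$ leaves room for an error of $7$, because the matrix $X$ that gave \eqref{eq:upper} has norm at most $2$.

\begin{lemma}\label{lem:H}
Let $d\geq25$ and $W=\E\sum_ie_ie_i^*\otimes GZ_iG$. Then $\|vW-Z\|\leq7$.
\end{lemma}

\begin{proof}
We write $\Gamma$ also for $I\otimes\Gamma$. Since $\E Z^U=Z/v$, we have
\[
vW-Z=v\,\E\bigl(\Gamma Z^U+Z^U\Gamma+\Gamma Z^U\Gamma\bigr).
\]
By \eqref{eq:s3} and Lemma \ref{lem:four}, $\|\E\Gamma^2\|\leq4/(9v)$. From \eqref{eq:cs} and Lemma \ref{lem:low} we obtain
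\[
v\,\|\E\Gamma Z^U\|\leq\frac23\sqrt{\frac{2d+83}{d+2}}\leq\frac23\sqrt5<\frac32,
\]
and the same bound holds for the adjoint term. Finally, $\|Z^U\|\leq9$ implies that $-9\Gamma^2\preceq\Gamma Z^U\Gamma\preceq9\Gamma^2$, so that $v\|\E\Gamma Z^U\Gamma\|\leq4$. The three bounds add up to $7$.
\end{proof}

\section{Conclusion and final remarks}

We have determined the data hiding ratio against local measurements up to an additive constant, and so found that the asymptotically optimal constant in the bound of \cite{CLP} is $1$. For a particular pair of states, communication can make a large difference \cite{AL}. For the worst case it makes almost none, since the ratio is $d$ with communication \cite{Li} and at most $d+10$ without it.

For $d\geq25$, the proof shows a little more. The party with the smaller system can always measure in a Haar random basis, known to both parties, and needs no information about the states. Indeed, both places where $\|h\|_{\LO}$ entered the proof can be realized in this way. For $d\leq24$ our theorem is not new, and rests on \eqref{eq:LS}.

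The ratio $R_{\LO}$ also enters estimates on the emergence of classical behaviour in quantum channels. In the bound of \cite[Sec.~3]{CLP}, the factor $2\sqrt2\,d_A$ comes only from the estimate on $R_{\LO}$, and can now be replaced by $d_A+10$.

We have not determined the exact value of $R_{\LO}(d,n)$, and we made little effort to optimize the constant $10$. We know of no example in which the ratio exceeds $d$, and it would be interesting to decide whether $R_{\LO}(d,n)=d$ for all $d\leq n$.

\end{document}
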